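\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\EP}{Erd\H os-P\'osa property}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\statement}[2]{\begin{equation}\label{#1}
\begin{minipage}[c]{0.8\textwidth}\em #2\end{minipage}
\end{equation}}

\title{Long $A$-$B$-paths have edge hitting sets of size $O(k\ell)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a path or a cycle long if it has at least $\ell$ edges. We prove that in every graph without $k$ edge-disjoint long $A$-$B$-paths some set of at most $12\ell(k-1)$ edges meets all long $A$-$B$-paths. This is optimal up to a constant factor. The previous bound, due to Heinlein and Ulmer, is at least exponential in $k$. Our bound also holds for long $A$-paths and long $\cS$-paths. For long cycles we obtain the optimal bound $O(k\ell+k\log k)$, which was conjectured by Bruhn, Heinlein and Joos.
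\end{abstract}

\section{Introduction}

Let $A$ and $B$ be vertex sets in a graph. An \emph{$A$-$B$-path} has one end in $A$, the other end in $B$, and no inner vertex in $A\cup B$. By Menger's theorem, the largest number of disjoint $A$-$B$-paths equals the least number of vertices that meet all of them. An approximate version survives if we only count \emph{long} paths, those of length at least a given integer $\ell$. Indeed, Montejano and Neumann-Lara \cite{MN84} showed that in the absence of $k$ disjoint long $A$-$B$-paths, $O(k\ell)$ vertices suffice to meet them all.

In the language that goes back to the theorem of Erd\H os and P\'osa on cycles~\cite{EP65}, long $A$-$B$-paths thus have the \emph{\EP}. This paper is about the edge variant. A \emph{hitting set} for a family of subgraphs is a set of edges that meets each member. A type of subgraph has the \emph{edge-\EP} if, for some function $f$, every graph has $k$ edge-disjoint subgraphs of this type or a hitting set for them of size at most $f(k)$.

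Heinlein and Ulmer \cite{HU19} proved that long $A$-$B$-paths have the edge-\EP. Their function $f$ comes from a recursion on $k$ and $\ell$, and for $\ell\geq 3$ it grows at least exponentially in $k$. We are not aware of any later improvement. We show that the edge version admits a bound of the same order as the vertex version.

\begin{theorem}\label{thm:AB}
For all positive integers $k$ and $\ell$, every graph with vertex sets $A$ and $B$ has $k$ edge-disjoint long $A$-$B$-paths or a hitting set for long $A$-$B$-paths of size at most $12\ell(k-1)$.
\end{theorem}

An \emph{$A$-path} has two distinct ends in $A$ and no inner vertex in $A$. Given a partition $\cS$ of $A$, it is an \emph{$\cS$-path} if its ends lie in different classes. For vertex-disjoint long $A$-paths, Bruhn, Heinlein and Joos \cite{BHJ18} proved the bound $4k\ell$. The edge-\EP{} of long $A$-paths and long $\cS$-paths was established in \cite{HU19}, again with an at least exponential bound.

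\begin{theorem}\label{thm:AS}
For all positive integers $k$ and $\ell$, every graph with a vertex set $A$ and a partition $\cS$ of $A$ has $k$ edge-disjoint long $\cS$-paths or a hitting set for long $\cS$-paths of size at most $12\ell(k-1)$. The same holds for long $A$-paths.
\end{theorem}

In both theorems only the constant $12$, which we do not claim to be optimal, can be improved.

\begin{theorem}\label{thm:lower}
For all $k\geq 1$ and $\ell\geq 3$ there is a simple graph with disjoint vertex sets $A$ and $B$ that has no $k$ edge-disjoint long $A$-$B$-paths, and in which every hitting set for these paths has at least $\lfloor(\ell+2)/5\rfloor(k-1)$ edges. Moreover, all $(A\cup B)$-paths in this graph are $A$-$B$-paths.
\end{theorem}

We also determine the order of the bound for \emph{long cycles}, the cycles of length at least $\ell$. In the vertex version it is $k\ell+k\log k$, by a theorem of Mousset, Noever, \v Skori\'c and Weissenberger \cite{MNSW17}. Answering a question of Birmel\'e, Bondy and Reed \cite{BBR07}, Bruhn, Heinlein and Joos \cite{BHJ19} proved the edge version with the bound $O(k\ell+k^2\log k)$. They gave a lower bound of $\Omega(k\ell+k\log k)$ and conjectured it to be the truth. Cames van Batenburg, Joret and Ulmer \cite{CJU20} later obtained the upper bound $O(k\ell\log(k\ell))$. We confirm the conjecture.

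\begin{theorem}\label{thm:cycles}
There is a constant $C$ such that, for all positive integers $k$ and $\ell$, every graph has $k$ edge-disjoint long cycles or a hitting set for long cycles of size at most $(2\ell-1)(k-1)+Ck\log k$.
\end{theorem}

This follows from a statement in which lengths play no role. Call a cycle in an edge-coloured graph \emph{mixed} if its edges do not all have the same colour. The colouring is arbitrary and need not be proper.

\begin{theorem}\label{thm:mixed}
There is a constant $C$ such that, for every positive integer $k$, every edge-coloured graph has $k$ edge-disjoint mixed cycles or a hitting set for mixed cycles of size at most $Ck\log k$.
\end{theorem}

Edge versions do not in general follow from vertex versions. Even $A$-paths, for instance, have the ordinary \EP{} but not the edge property \cite{BHJ18}, and the same is true for the graphs with a large fixed ladder as a minor \cite{BHJ18c}. On the positive side, the edge property holds for cycles through a prescribed vertex set \cite{PW12} and for even such cycles \cite{Bru19}. Further results can be found in the survey \cite{RT17}.

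Our graphs are finite and may have parallel edges, but no loops. A path or cycle that is not long is \emph{short}. We write $\|P\|$ for the length of a path $P$ and $xPy$ for its subpath from $x$ to $y$. Otherwise the notation is that of Diestel \cite{Die17}.

\section{Proof of the Main Result}

In this section we treat long $A$-paths. The other types of paths are reduced to these in the next section.

We first arrange that no long $A$-path has length at most $3\ell$. Then the union $H$ of the short $A$-paths contains no long one, and it suffices to meet all paths that leave $H$ and return to it elsewhere. We collect such paths one by one. For each of them we reserve $O(\ell)$ edges that tie its ends to $A$, which makes $H$ shrink. If $H$ still has many edge-disjoint ears, then we can add a path, or tie a path more firmly to $A$, or split a firmly tied path into two. When none of this is possible, the following theorem supplies the rest of the hitting set.

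\begin{theorem}[Mader \cite{Mad78}, see also \cite{BHJ18}]\label{thm:mader}
If a graph with a vertex set $W$ has at most $q$ edge-disjoint $W$-paths, then it has a hitting set for $W$-paths of size at most $2q$.
\end{theorem}

Fix a graph $G$ and a set $A\subseteq V(G)$, and let $\nu$ be the largest number of edge-disjoint long $A$-paths. Our aim is a hitting set of size at most $12\ell\nu$. Theorem~\ref{thm:mader} settles the case $\ell=1$, so let $\ell\geq 2$. As in \cite{BHJ19,HU19}, we use induction to exclude small long paths. Deleting the edges of a long $A$-path lowers $\nu$. If the path has at most $3\ell$ edges, then we can afford to put them all into the hitting set. So we assume:
\statement{gap}{Every long $A$-path in $G$ has length greater than $3\ell$.}

The \emph{head} of a path from $x$ to $y$ is the set of its first $\ell$ vertices, and its \emph{tail} is the set of its last $\ell$ vertices. All reroutings in this section are of the following form.

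\begin{lemma}\label{lem:reroute}
Let $M$ be a path from $x$ to $y$, and let $v$ be a vertex of $M$ outside its head and tail. Let $S$ be a path from a vertex $z$ to $v$ such that $z$ lies in the head or outside $M$, and $S-z$ avoids the head and the tail. Let $u$ be the first vertex of $S$ on $vMy$, and put
\[
M'=\begin{cases} xMzSuMy&\text{if }z\in V(M),\\ zSuMy&\text{otherwise.}\end{cases}
\]
Then $M'$ is a long path.
\end{lemma}

\begin{proof}
If $z\in V(M)$, then $xMz$ lies in the head, so it meets $S$ only in $z$ and avoids $uMy$. The path $zSu$ meets $uMy$ only in $u$. Hence $M'$ is a path. It contains the tail of $M$ and the further vertex $u$, so it is long.
\end{proof}

For $X\subseteq E(G)$, let $H_X$ be the subgraph formed by the vertices in $A$ and all short $A$-paths of $G-X$. Note that $H_{X'}\subseteq H_X$ whenever $X\subseteq X'$.

\begin{lemma}\label{lem:short}
Every $A$-path in $H_X$ is short.
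\end{lemma}

\begin{proof}
Suppose not, and let $M$ be a shortest long $A$-path in $H_X$, with ends $x$ and $y$. By \eqref{gap}, some vertex $v$ of $M$ has distance at least $3\ell/2$ along $M$ from both ends. As $v$ lies on a short $A$-path in $H_X$, there is a path in $H_X$ from $v$ to $A$ of length less than $\ell/2$. Follow it until it first meets $A$, the head or the tail, in a vertex $z$. By symmetry we may assume that $z$ is not in the tail. Lemma~\ref{lem:reroute} then gives a long $A$-path $M'$ in $H_X$ with
\[
\|M'\|<\ell+\ell/2+\|vMy\|\leq\|M\|,
\]
a contradiction.
\end{proof}

Next we order the vertices of $H_X$ in the manner of the $st$-numberings of Lempel, Even and Cederbaum \cite{LEC67}. Start with any linear order on $A$ and add the short $A$-paths of $G-X$ one at a time. Each splits into subpaths whose two ends are already ordered and whose inner vertices are new. Insert the new vertices so that the order is monotone along each subpath. In the end, every vertex of $H_X-A$ has a smaller and a larger neighbour in $H_X$.

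A \emph{descent} from a vertex $w$ is a path in $H_X$ that starts in $w$, meets $A$ precisely in its last vertex, and along which the vertices decrease. An \emph{ascent} is defined in the same way with increasing vertices. Every vertex of $H_X$ has a descent and an ascent, and for $w\in A$ both are trivial. For $w\in V(H_X)\setminus A$, the \emph{level} $h(w)$ is the length of a longest descent from $w$.

\begin{lemma}\label{lem:level}
Let $w,w'\in V(H_X)\setminus A$.
\begin{enumerate}[\rm (i)]
\item A descent and an ascent from $w$ meet only in $w$ and together form a short $A$-path. In particular, $1\leq h(w)\leq\ell-2$.
\item If $h(w)=h(w')$, then any descent $D$ from $w$ and any ascent $U$ from $w'$ are edge-disjoint, and $\|D\|+\|U\|\leq\ell-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from monotonicity and Lemma~\ref{lem:short}. It gives $\|U\|\leq \ell-1-h(w')$, while $\|D\|\leq h(w)$ by definition. Now suppose that $D$ and $U$ share an edge $ab$ with $a<b$. Then $b$ is not the last vertex of $D$ and $a$ is not the last vertex of $U$, so $a,b\notin A$. Along every edge of $H_X-A$ the larger vertex has the larger level. Hence $h(w')\leq h(a)<h(b)\leq h(w)$, a contradiction.
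\end{proof}

We now define the objects that we collect.

\begin{definition}
An \emph{anchored path} consists of a long path $M$, with ends $x$ and $y$, and two edge-disjoint paths $Y_x$ and $Y_y$, its \emph{anchors}, such that no inner vertex of $M$ lies in $A\cup V(Y_x)\cup V(Y_y)$. Each anchor is declared to be either single or double, subject to the following rules.
\begin{itemize}
\item If $Y_x$ is \emph{single}, then it starts in $x$, meets $A$ precisely in its last vertex, and avoids $y$.
\item If $Y_x$ is \emph{double}, then it is an $A$-path that contains $x$, or else $x\in A$ and $Y_x$ is the trivial path $x$.
\item The same rules apply to $Y_y$, with $x$ and $y$ exchanged.
\item If both anchors are single, then they are disjoint.
\end{itemize}
The \emph{weight} of the anchored path is $2$ plus the number of its double anchors.
\end{definition}

We call anchored paths edge-disjoint if the graphs $Y_x\cup M\cup Y_y$ are. The weight of a family of anchored paths is the sum of their weights.

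\begin{lemma}\label{lem:anchored}
For every anchored path, $Y_x\cup M\cup Y_y$ contains a long $A$-path.
\end{lemma}

\begin{proof}
This is clear if both anchors are single, so let $Y_y$ be double. Whatever its type, $Y_x$ contains a path from $x$ to $A$ that avoids $y$. Follow it to its first vertex $z$ in $A\cup V(Y_y)$. If $z$ lies on $Y_y$, then $Y_y$ contains disjoint paths from $z$ and from $y$ to $A$. Otherwise $z\in A$, and we take any path in $Y_y$ from $y$ to $A$. In both cases we have extended $M$ to a path with both ends in $A$. Since $M$ has no inner vertex in $A$, this path has a subpath that is an $A$-path and contains $M$.
\end{proof}

Our rerouting argument develops one of Heinlein and Ulmer \cite{HU19}, who also consider the first edges at which the paths of a large family meet a packing. The following terms will be used again in Section~\ref{sec:cycles}. Let $\cQ$ be a set of edge-disjoint paths, each with a designated first vertex. A \emph{break} of a path $P$ is an inner vertex whose two edges on $P$ do not lie on a common member of $\cQ$. If two edges of $P$ lie on different members of $\cQ$, then $P$ has a break between them. Given a second family of paths, the \emph{contact edge} of $Q\in\cQ$ is the first edge of $Q$ that lies on a path of that family, if there is one. The part of $Q$ before this edge is its \emph{approach}.

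\begin{theorem}\label{thm:A}
There is a hitting set for long $A$-paths in $G$ of size at most $12\ell\nu$.
\end{theorem}

\begin{proof}
A \emph{system} is a pair $(X,\cM)$ of an edge set $X$ and a family $\cM$ of edge-disjoint anchored paths such that
\begin{itemize}
\item for each member of $\cM$, the edges of the anchors lie in $X$, while the path $M$ lies in $G-X$ and has no inner vertex in $H_X$; and
\item $|X|$ is at most $\ell-1$ times the weight of $\cM$.
\end{itemize}
The pair $(\emptyset,\emptyset)$ is a system. By Lemma~\ref{lem:anchored}, every system satisfies $|\cM|\leq\nu$, and hence $|X|\leq4(\ell-1)\nu$. Choose a system $(X,\cM)$ of largest weight, and put $H=H_X$ and $W=V(H)$.

Call an anchored path \emph{admissible} if its path $M$ lies in $G-X$ and has no inner vertex in $W$, and the edges of its anchors lie in $X\cup E(H)$. As $\ell\geq2$, such a path $M$ has no edge in $H$. The members of $\cM$ are admissible, and their anchors use no edge of $H$. We observe:
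\statement{max}{There is no family of edge-disjoint admissible anchored paths whose weight exceeds that of $\cM$ by some $t\geq1$ and whose anchors use at most $t(\ell-1)$ edges of $H$.}
Indeed, adding these edges of $H$ to $X$ can only make $H_X$ smaller, so it would yield a system of larger weight.

An \emph{ear} is a $W$-path in $G-X-E(H)$. Let $\cQ$ be a largest set of edge-disjoint ears, and designate one end of each as its first vertex. By Theorem~\ref{thm:mader}, a set $X'$ of at most $2|\cQ|$ edges meets all ears. An $A$-path in $G-X-X'$ contains no ear, so it lies in $H$ and is short by Lemma~\ref{lem:short}. Thus $X\cup X'$ is a hitting set. We will prove that $|\cQ|\leq(4\ell+2)\nu$, which gives
\[
|X\cup X'|\leq4(\ell-1)\nu+2(4\ell+2)\nu=12\ell\nu.
\]

Keeping $X$, $\cQ$ and the weight fixed, we choose $\cM$ so that the total number of breaks of its paths $M$ is as small as possible. Contact edges are taken with respect to these paths.
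\statement{contact}{Every ear in $\cQ$ has a contact edge.}
Suppose that $Q\in\cQ$ has none, and let $u<v$ be its ends. Take a descent $D$ from $u$ and an ascent $U$ from $v$. They are disjoint, and each has at most $\ell-1$ edges. The $A$-path $D\cup Q\cup U$ lies in $G-X$ but not in $H$, so it is long. By \eqref{gap} it has more than $3\ell$ edges, and therefore $Q$ is long. With the single anchors $D$ and $U$, the ear $Q$ is an admissible anchored path of weight $2$. Adding it to $\cM$ contradicts \eqref{max}. This proves \eqref{contact}.

Fix a member of $\cM$, with path $M$ from $x$ to $y$ and anchors $Y_x,Y_y$, and put $Z=A\cup V(Y_x)\cup V(Y_y)$. Let $e_1,\ldots,e_m$ be the contact edges on $M$, in order from $x$ to $y$. By \eqref{contact} it suffices to show that $m\leq4\ell+2$.

Let $S_i$ be the approach of $e_i$. It runs from a vertex $w_i\in W$ to an end $v_i$ of $e_i$, has no other vertex in $W$, and is edge-disjoint from all members of $\cM$. Call $i$ \emph{central} if $\ell+4\leq i\leq m-\ell-3$. In that case at least $\ell+3$ contact edges lie on $xMv_i$, and at most $\ell-1$ of them have both ends in the head of $M$. The other four or more lie on different ears, so $M$ has at least three breaks strictly between its head and $v_i$. Likewise it has at least three breaks strictly between $v_i$ and its tail.
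\statement{clean}{If $i$ is central, then $S_i$ avoids $Z$ as well as the head and the tail of $M$.}
Suppose not, and let $z$ be the last vertex of $S_i$ in one of these sets. We will apply Lemma~\ref{lem:reroute} to $S=zS_iv_i$. First we use the symmetry between $x$ and $y$ to settle the anchors of the new path.
\begin{itemize}
\item If $z$ lies on $M$, then it lies in the head or the tail, say in the head. We keep both anchors.
\item If $z$ lies on an anchor but not on $M$, choose an anchor that contains $z$, a single one if possible. Say this is $Y_x$. If $Y_x$ is double, then it serves as the anchor of $z$. If it is single, then its subpath from $z$ to $A$ does. We keep $Y_y$. If $Y_y$ is single, then it avoids $z$, by our choice and because two single anchors are disjoint.
\item Otherwise $z\in A$. We anchor $z$ by the trivial path, declared to have the same type as $Y_x$, and we keep $Y_y$.
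\end{itemize}
Let $M'$ and $u$ be as in Lemma~\ref{lem:reroute}. Every inner vertex of $M'$ is an inner vertex of $M$ or of $S$, and so lies outside $W\cup Z$. Replacing $M$ by $M'$ therefore gives a system with the same set $X$ and the same weight. The breaks of $M$ between its head and $v_i$ have disappeared, and new breaks can only occur at $z$ and $u$. So the number of breaks has decreased, a contradiction. This proves \eqref{clean}.

For central $i$ we thus have $w_i\in W\setminus Z$. Let $L_i$ be the path that follows $M$ from $x$ until it first meets $S_i$, and then follows $S_i$ to $w_i$. Define $R_i$ in the same way, starting from $y$. By \eqref{clean}, both paths are long and have no inner vertex in $W\cup Z$. Moreover, $L_i$ and $R_j$ are edge-disjoint whenever $i<j$. Fix a descent $D_i$ and an ascent $U_i$ from $w_i$.
\statement{double}{If there is a central index, then both anchors of $M$ are double.}
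Suppose that $i$ is central and that, say, $Y_y$ is single. Replace $M$ by $L_i$, keep the anchor $Y_x$, and give $w_i$ the double anchor $D_i\cup U_i$. This raises the weight by $1$ and uses at most $\ell-1$ edges of $H$, contrary to \eqref{max}.
\statement{three}{There are no three central indices $p<q<r$ with $h(w_p)=h(w_q)=h(w_r)$.}
Suppose there are. By \eqref{double}, our anchored path has weight $4$. We will replace it by two anchored paths of total weight at least $5$ whose anchors use at most $\ell-1$ edges of $H$. This contradicts \eqref{max}.

Assume first that for some $i<j$ in $\{p,q,r\}$ there are $P_i\in\{D_i,U_i\}$ and $P_j\in\{D_j,U_j\}$, one a descent and the other an ascent, such that $P_i$ avoids $x$ and $P_j$ avoids $y$. Then we take $L_i$ with the double anchor $Y_x$ and the single anchor $P_i$, and $R_j$ with the double anchor $Y_y$ and the single anchor $P_j$. By Lemma~\ref{lem:level}(ii), these are as required.

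Now assume that there are no such paths. As $x\neq w_p$, one of $D_p$ and $U_p$ avoids $x$. Descents and ascents play symmetric roles in what follows, so let this be $D_p$. By our assumption, $y$ lies on both $U_q$ and $U_r$. Hence $D_r$ avoids $y$, and so, by the assumption again, $x$ lies on both $U_p$ and $U_q$.

Suppose that $x$ comes before $y$ on $U_q$, so that $x\notin A$. Let $U'$ be the part of $U_p$ from $x$ to $A$. The paths $U'$ and $D_p$ are disjoint, and we use them as single anchors of $L_p$. Next, $Y_x$ contains a path $Y$ from $x$ to $A$ that avoids $y$. Then $w_qU_qx\cup Y$ contains a path from $w_q$ to $A$ that avoids $y$. We use it as a single anchor of $R_q$, together with the double anchor $Y_y$. The two anchored paths have weights $2$ and $3$. The edges of $H$ that they use lie in the descent $D_p$ from $w_p$ and in the ascent $w_qU_qx\cup U'$ from $w_q$. By Lemma~\ref{lem:level}(ii), none of these edges is used twice, and there are at most $\ell-1$ of them.

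If instead $y$ comes before $x$ on $U_q$, we argue in the same way with $R_r$ and $L_q$ in place of $L_p$ and $R_q$, and with $x$ and $y$ exchanged. This proves \eqref{three}.

There are at most $\ell-2$ levels, so by \eqref{three} at most $2(\ell-2)$ indices are central. At most $2(\ell+3)$ indices are not central. Hence $m\leq4\ell+2$, as desired.
\end{proof}

\section{Corollaries}

Since parallel edges are allowed in Theorem~\ref{thm:A}, the remaining types of paths come at no extra cost.

\begin{proof}[Proof of Theorem~\ref{thm:AS}]
For $A$-paths this is Theorem~\ref{thm:A}. For $\cS$-paths, identify each class of $\cS$ to a single vertex, keep parallel edges and delete loops. Let $A'$ be the set of new vertices. The $A'$-paths of the new graph and the $\cS$-paths of the old one have the same edge sets, so Theorem~\ref{thm:A} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AB}]
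Let $\cS$ consist of the non-empty sets among $A\setminus B$ and $B\setminus A$, together with all singletons $\{v\}$ for $v\in A\cap B$. The long $A$-$B$-paths are precisely the long $\cS$-paths, and we apply Theorem~\ref{thm:AS}.
\end{proof}

Following \cite{HU19}, an \emph{$A^*$-$B^*$-path} is any path from $A$ to $B$, with no restriction on its inner vertices. The sets $A$ and $B$ may coincide.

\begin{corollary}
Every graph has $k$ edge-disjoint long $A^*$-$B^*$-paths or a hitting set for them of size at most $12(\ell+2)(k-1)$.
\end{corollary}

\begin{proof}
Add new vertices $a$ and $b$. Join $a$ to each vertex of $A$, and $b$ to each vertex of $B$, by more than $12(\ell+2)(k-1)$ parallel edges. Apply Theorem~\ref{thm:AB} to the $\{a\}$-$\{b\}$-paths of length at least $\ell+2$. If we find $k$ edge-disjoint ones, we delete their ends. If we find a hitting set, then it misses an edge in each new parallel class. Its edges in the original graph therefore meet all long $A^*$-$B^*$-paths.
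\end{proof}

For the lower bound we force each long path to use a majority of certain subdivided edges. This idea is taken from the construction for long cycles in \cite{BHJ19}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q=\lfloor(\ell+2)/5\rfloor$ and $r=\ell-(5q-2)\geq0$. Take vertices $u_0,\ldots,u_{2q-1}$. Join each two consecutive ones by $q$ paths of length $2$ and by one path of length $3$, the \emph{detour}, all internally disjoint. Then lengthen each of the $q+1$ paths between $u_0$ and $u_1$ by $r$.

A path from $u_0$ to $u_{2q-1}$ that uses $d$ detours has length $4q-2+r+d=\ell-q+d$. So it is long precisely if it uses at least $q$ of the $2q-1$ detours, and any two long such paths share an edge. On the other hand, deleting fewer than $q$ edges leaves at least $q$ detours intact, as well as some path between each two consecutive vertices $u_{i-1},u_i$. A long path thus survives.

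Now take $k-1$ disjoint copies of this graph. Let $A$ consist of the copies of $u_0$, and $B$ of the copies of $u_{2q-1}$.
\end{proof}

\section{Long Cycles}\label{sec:cycles}

We first prove Theorem~\ref{thm:mixed} and then deduce Theorem~\ref{thm:cycles}. As in Simonovits' proof \cite{Sim67} of the Erd\H os-P\'osa theorem, and as in \cite{BHJ19}, we build an auxiliary graph whose cycles all yield cycles of the desired kind. Ours is assembled from edge-disjoint trees, which may share vertices.

The \emph{cycle rank} of a graph $F$ with $\kappa(F)$ components is
\begin{equation}\label{rank}
\rho(F)=|E(F)|-|V(F)|+\kappa(F)=\kappa(F)+\frac12\sum_{v\in V(F)}(d_F(v)-2).
\end{equation}
It is the least size of a hitting set for all cycles of $F$. We need two classical results.

\begin{theorem}[Erd\H os and P\'osa \cite{EP62,EP65}]\label{thm:EP}
There is a constant $C_0$ such that every graph $F$ without $k$ edge-disjoint cycles satisfies $\rho(F)\leq C_0k\log k$.
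\end{theorem}

\begin{theorem}[Gomory and Hu \cite{GH61}]\label{thm:GH}
For every graph $G$ there is a tree $T$ on $V(G)$ with integer edge weights such that the following holds. The weight of each edge $f=uv$ of $T$ equals both the largest number of edge-disjoint paths from $u$ to $v$ in $G$ and the number of edges of $G$ between the two components of $T-f$.
\end{theorem}

Mixed cycles will be found by means of the next lemma.

\begin{lemma}\label{lem:walk}
Let $P_1,\ldots,P_n$ be non-trivial monochromatic paths in an edge-coloured graph, where $P_i$ runs from $v_{i-1}$ to $v_i$ and $v_n=v_0$. If consecutive paths have different colours, then $P_1\cup\dots\cup P_n$ contains a mixed cycle.
\end{lemma}

\begin{proof}
Suppose not. Any two edges of a block lie on a common cycle, so every block of the union is monochromatic. Consider the incidence graph between the vertices and the blocks of the union, which is a forest. Each $P_i$ traces a path in this forest from $v_{i-1}$ to $v_i$ through blocks of its own colour. As consecutive paths differ in colour, the concatenation of these traces never turns back. Such a walk in a forest cannot be closed.
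\end{proof}

Fix an edge-coloured graph $G$, and let $G_c$ be the spanning subgraph formed by the edges of colour $c$. For $m\geq1$, being equal or joined by $m$ edge-disjoint paths in $G_c$ is an equivalence relation on $V(G)$. We call its classes the \emph{$m$-classes} of colour $c$. Let $I_m$ be the bipartite graph with $V(G)$ on one side and, on the other, all pairs $(c,K)$ where $K$ is an $m$-class of colour $c$. In $I_m$ we join $v$ to $(c,K)$ if $v\in K$. For large $m$ all $m$-classes are singletons, and $I_m$ is a forest.

Our hitting set is a union of Gomory-Hu cuts, a device familiar from approximation algorithms for cut problems \cite{SV95}.

\begin{lemma}\label{lem:hit}
The sequence $\rho(I_1),\rho(I_2),\ldots$ is non-increasing, and there is a hitting set for mixed cycles of size at most $\sum_{m\geq1}\rho(I_m)$.
\end{lemma}

\begin{proof}
Let $T_c$ be a tree for $G_c$ as in Theorem~\ref{thm:GH}, and give its edges the colour $c$. Let $\Gamma$ be the edge-disjoint union of these trees on the vertex set $V(G)$, and let $\Gamma_m$ be its spanning subgraph formed by the edges of weight at least $m$. The components of $T_c\cap\Gamma_m$ span exactly the $m$-classes of colour $c$. So $\Gamma_m$ arises from $I_m$ by replacing the star at each $(c,K)$ with a tree on $K$. Hence $\rho(I_m)=\rho(\Gamma_m)$, which is non-increasing in $m$.

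Choose a spanning forest $\Phi$ of $\Gamma$ greedily, in order of decreasing weight. Then $\Phi\cap\Gamma_m$ is a maximal forest in $\Gamma_m$, so exactly $\rho(\Gamma_m)$ edges of $\Gamma_m$ lie outside $\Phi$. The edges of $\Gamma$ outside $\Phi$ therefore have total weight $\sum_m\rho(\Gamma_m)$. For each such edge $f$, say in $T_c$, put into a set $X$ all edges of $G_c$ between the two components of $T_c-f$. Then $|X|\leq\sum_m\rho(I_m)$, and the ends of every edge of $G_c-X$ are connected in $T_c\cap\Phi$.

Suppose that $G-X$ contains a mixed cycle. Split it into maximal monochromatic paths, and replace each one, of colour $c$ say, by the path in $T_c\cap\Phi$ with the same ends. Lemma~\ref{lem:walk} now finds a cycle in the forest $\Phi$, which is absurd.
\end{proof}

For $j\geq1$, let $J_j$ be the largest subgraph of $I_{18j-17}$ of minimum degree at least $2$, which may be empty. It has the same cycle rank as $I_{18j-17}$. Let $J$ be the disjoint union of the graphs $J_j$, and write $(v,j)$ for the copy in $J_j$ of a vertex $v$ of $G$. By Lemma~\ref{lem:hit}:
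\statement{hitJ}{There is a hitting set for mixed cycles of size at most $18\rho(J)$.}

We call the edges of $J$ \emph{slots}. The slot that joins $(v,j)$ to a class of colour $c$ is denoted by $(v,c,j)$, and $v$ is its \emph{vertex}. The slots at one and the same class form a \emph{bunch}. Every bunch has at least two slots. If $(x,c,j)$ and $(y,c,j)$ are different slots of a bunch, then $x$ and $y$ are joined by $18j-17$ edge-disjoint paths in $G_c$. Furthermore:
\statement{nested}{If $(v,c,j)$ is a slot and $j>1$, then $(v,c,j-1)$ is a slot.}
Indeed, $I_m$ arises from $I_{m+1}$ by merging classes of equal colour. This identifies no edges, and so it maps subgraphs of minimum degree at least $2$ to such subgraphs.

We cannot expect to connect all bunches by edge-disjoint trees in $G$. The key lemma says that this becomes possible after the slots are regrouped.

\begin{lemma}\label{lem:groups}
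The slots can be partitioned into \emph{groups}, and the groups can be assigned pairwise edge-disjoint trees in $G$, such that the following holds.
\begin{enumerate}[\rm (i)]
\item Each group has between two and six slots. These have a common colour $c$ and distinct vertices, and the tree of the group lies in $G_c$ and contains these vertices.
\item Each group of size two is contained in a bunch, and no bunch contains two such groups.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat each colour $c$ separately and work in $G_c$. We place the slots in order of increasing $j$, and maintain (i) and (ii) for the slots placed so far. Let $(x,c,j)$ be the next slot. Choose another slot $(y,c,j)$ in its bunch, if possible one that has already been placed. By \eqref{nested}, exactly $j-1$ groups have a slot with vertex $x$. We call all other groups, and their trees, \emph{foreign}.

Take $18j-17$ edge-disjoint paths from $x$ to $y$. Stop each of them at its first vertex that is $y$ or lies in a foreign tree, and let $\cQ$ be the resulting family of possibly trivial paths. They contain no edge of a foreign tree. We claim:
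\statement{free}{The trees of the $j-1$ non-foreign groups can be chosen so that some $Q\in\cQ$ is edge-disjoint from all trees.}

Consider a non-foreign tree. After pruning, each of its leaves is the vertex of a slot in its group. Call a vertex \emph{special} if it is the vertex of such a slot or has degree at least $3$ in the tree. There are at most $6+4$ special vertices, and $x$ is one of them. The tree thus splits into at most nine paths, each leading from a special vertex $a\neq x$ to the next special vertex $b$ in the direction of $x$.

We now allow each of these paths to be replaced by any path from $a$ to $b$ or from $a$ to $x$, provided that all the paths remain edge-disjoint from each other and from the foreign trees. After any such replacement, the paths that belong to one group still connect all its special vertices to $x$, by induction on their distance from $x$ in the old tree. So they contain a valid tree for the group. Among all replacements choose one with the fewest breaks with respect to $\cQ$.

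Suppose that every path in $\cQ$ has a contact edge with the chosen paths. As $|\cQ|>2\cdot9(j-1)$, one of the chosen paths, say $P$ with first vertex $a$, contains three contact edges. Let $S$ be the approach of the one closest to $a$, and let $u$ be the first vertex of $P$ on $S$. Then $P$ has at least two breaks at or after $u$, while $aPuSx$ has at most one, namely $u$. Replacing $P$ by $aPuSx$ reduces the number of breaks, a contradiction. This proves \eqref{free}.

Let $Q$ be as in \eqref{free}. Assume first that $Q$ ends in a foreign tree. We add $Q$ to this tree and $(x,c,j)$ to its group. If the group now has seven slots, we split it as follows. Root its tree, and choose a vertex $t$ farthest from the root whose subtree contains at least three of the seven vertices. Each branch below $t$ contains at most two of them. Starting with $t$, collect such branches until at least three of the seven vertices are covered. This gives a subtree that covers three or four of them, and the remaining edges form a subtree that covers the others. We obtain two groups, of sizes three and four.

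Now assume that $Q$ does not end in a foreign tree, so that it ends in $y$. If $(y,c,j)$ had already been placed, then by \eqref{nested} there would be $j$ groups with a slot at $y$. One of them would be foreign, and its tree would contain $y$. Hence no slot of the bunch has been placed yet. We form the new group $\{(x,c,j),(y,c,j)\}$ with the tree $Q$. In both cases (i) and (ii) are maintained.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Assume that $G$ has no $k$ edge-disjoint mixed cycles, and take groups and trees as in Lemma~\ref{lem:groups}. Build a graph $F$ from disjoint copies of the trees and from the vertices $(v,j)$ of $J$. For each slot $(v,c,j)$, add an edge from $(v,j)$ to the copy of $v$ in the tree of the group of this slot.

A cycle in $F$ passes alternately through vertices $(v,j)$ and through copies of trees. In each tree it follows a non-trivial path, because the slots of a group have distinct vertices. At each vertex $(v,j)$ it changes colour. By Lemma~\ref{lem:walk}, the corresponding paths in $G$ contain a mixed cycle. As the trees are edge-disjoint in $G$, edge-disjoint cycles of $F$ give edge-disjoint mixed cycles. So $\rho(F)\leq C_0k\log k$ by Theorem~\ref{thm:EP}.

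It remains to compare $F$ with $J$. Contract each tree in $F$ to a vertex, and call the result $F^*$. Then $\rho(F^*)=\rho(F)$. In both $J$ and $F^*$ the edges are the slots. The two graphs share the vertices $(v,j)$, with the same degrees, and their other vertices correspond to the bunches and to the groups, respectively. Let $\sigma\geq0$ be the sum of $d_J(v,j)-2$ over all vertices $(v,j)$, and let $\beta$ be the number of slots in groups of size at least three. Every group $g$ of size at least three satisfies $|g|-2\geq|g|/3$, so \eqref{rank} gives
\[
\rho(F^*)\geq\kappa(F^*)+\frac\sigma2+\frac\beta6.
\]
By Lemma~\ref{lem:groups}(ii), all but at most two slots of each bunch are counted by $\beta$. Hence the sum of $|K|-2$ over all bunches $K$ is at most $\beta$. Moreover, if no slot of a component of $J$ is counted by $\beta$, then its bunches are groups, and it is also a component of $F^*$. Thus $\kappa(J)\leq\kappa(F^*)+\beta$, and
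\[
\rho(J)\leq\kappa(F^*)+\beta+\frac\sigma2+\frac\beta2\leq9\rho(F^*).
\]
By \eqref{hitJ}, there is a hitting set of size at most $162\,C_0k\log k$.
\end{proof}

Finally, we colour a graph so that its long cycles become the mixed ones. The argument with a shortest long cycle in the proof below is due to Cames van Batenburg, Joret and Ulmer \cite{CJU20}.

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
As long as there is a long cycle of length less than $2\ell$, delete its edges. If this happens $k$ times, we are done. Otherwise we have deleted at most $(2\ell-1)(k-1)$ edges, and in the remaining graph $G$ every long cycle has length at least $2\ell$.

Consider the finest equivalence relation on $E(G)$ under which the edges of each short cycle are equivalent, and use its classes as colours. Then every short cycle is monochromatic. We claim the converse:
\statement{mono}{Every monochromatic cycle in $G$ is short.}

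A colour class with more than one edge is a union of short cycles $O_1,\ldots,O_t$, each of which, apart from the first, shares an edge with an earlier one. Put $K_i=O_1\cup\dots\cup O_i$. Each $K_i$ is a block, so any two of its vertices lie on a common cycle in $K_i$. Suppose that $K_i$ contains a long cycle, with $i$ minimal. Then $i\geq2$, and both $K_{i-1}$ and $O_i$ have diameter less than $\ell/2$. Hence $K_i$ has diameter less than $\ell$.

Let $O$ be a shortest long cycle in $K_i$. As $O$ has length at least $2\ell$, two of its vertices have distance at least $\ell$ along $O$. A shortest path between them in $K_i$ has a subpath $P$ that meets $O$ precisely in its ends and is shorter than both arcs of $O$ between these ends. Together with the longer arc, $P$ forms a long cycle that is shorter than $O$. This contradiction proves \eqref{mono}.

So the long cycles of $G$ are exactly its mixed cycles. Theorem~\ref{thm:mixed} yields $k$ edge-disjoint long cycles, or at most $Ck\log k$ edges that complete the deleted edges to a hitting set.
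\end{proof}

\end{document}
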